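\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Barenblatt solutions and large-time behaviour\\ for porous medium equations with\\ fractional pressure in the range $m>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$ for $m>2$, a range which the transformation of Stan, del Teso and V\'azquez does not reach. In every dimension and for every $s\in(0,1)$, there is exactly one bounded, radially nonincreasing self-similar profile of each mass. It has compact support. At the free boundary it vanishes like a power if $s<1/2$, vanishes logarithmically if $s=1/2$, and jumps if $s>1/2$. One profile is found in closed form. Every vanishing viscosity solution of finite mass converges to the corresponding self-similar solution, with no symmetry or decay assumption.
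\end{abstract}

\section{Introduction}

This paper is about nonnegative solutions in $\RN$ of the equation
\begin{equation}
u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u),\qquad 0<s<1. \tag{M2}\label{M2}
\end{equation}
Two related models will also appear:
\begin{equation}
u_t+(-\Delta)^{1-s}u^q=0, \tag{M1}\label{M1}
\end{equation}
\begin{equation}
z_t=\nabla\cdot(z^{m_1-1}\nabla(-\Delta)^{-s}z^{m_2-1}). \tag{MG}\label{MG}
\end{equation}
The labels are those of Stan, del Teso and V\'azquez \cite{STV15}. A Barenblatt solution of \eqref{M2} is a solution of finite mass of the form
\begin{equation}\label{ss}
U(x,t)=t^{-N\beta}\phi(xt^{-\beta}),\qquad \beta=\frac1{N(m-1)+2-2s}.
\end{equation}

The main theorem of \cite{STV15} turns the Barenblatt profiles of \eqref{M1}, constructed in \cite{V14}, into self-similar profiles of \eqref{M2} with $m=2-1/q$. It therefore applies only when $m<2$. For $m=2$ the profile is explicit \cite{BKM,BIK}, and an entropy method shows that it attracts general solutions \cite{CV2}. The open problems of \cite{STV15} ask whether Barenblatt solutions govern the large-time behaviour for other exponents, and whether any explicit solution exists for $m>2$.

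For $m>2$, the same authors later constructed weak solutions with measure data and proved finite propagation \cite{STV19}. The closest result to ours is in \cite{STV18}, where they obtain a self-similar solution and convergence to it when $N=1$. That proof uses the comparison principle for the primitive of $u$, an idea from \cite{BKM}, and does not describe the profile near its edge. Both existence and convergence are left open there for $N\ge2$. In December 2026, del Teso, G\'omez-Castro and Jakobsen \cite[Section 7]{TGJ} gave numerical evidence for compactly supported profiles with $m>2$, and also illustrated the failure of the comparison principle. The Newtonian case $s=1$ is studied in \cite{CGV}.

We treat all $m>2$, $s\in(0,1)$ and $N\ge1$. Section \ref{sec:prof} proves existence and uniqueness of the profile (Theorem \ref{thm:prof}) and finds its exact behaviour at the free boundary (Theorem \ref{thm:edge}). It also gives an explicit solution. Section \ref{sec:asym} proves that
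\[
\|u(t)-U(t)\|_{L^1(\RN)}\to0\qquad\text{as }t\to\infty
\]
for general, not necessarily radial, vanishing viscosity solutions (Theorem \ref{thm:asym}). Section \ref{sec:MG} carries the results on profiles over to \eqref{MG}.

The convergence proof rests on an ordering property, shown in Section \ref{sec:order}: two translated profiles are ordered whenever their supports are nested. The infinitesimal form of this property is exactly the sign condition needed to compare an arbitrary solution with a Barenblatt solution lying above it.

\section{Preliminaries on Model 2}

\subsection{Notation and class of solutions}

From now on $m>2$. We write $\sigma=1-s$, $\Lambda=(-\Delta)^\sigma$ and $\vv[g]=-\nabla(-\Delta)^{-s}g$. In the principal value sense,
\begin{equation}\label{ops}
\vv[g](x)=c_0\int\frac{(x-y)\,g(y)}{|x-y|^{N+2\sigma}}\dd y,\qquad
\Lambda g(x)=\nabla\cdot\vv[g](x)=2\sigma c_0\int\frac{g(x)-g(y)}{|x-y|^{N+2\sigma}}\dd y,
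\end{equation}
where $c_0=2^{2\sigma-1}\pi^{-N/2}\Gamma(\frac N2+\sigma)/\Gamma(s)$. The first formula defines $\vv$ also when $N=1\le2s$. We set $\kappa_0=c_0|\mathbb S^{N-1}|$, $b=2\sigma/(m-1)$ and $g_\pm=\max(\pm g,0)$.

A \emph{viscous solution} on $(0,T)$ is a function $0\le u\in L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)$ which, for some $\delta>0$, satisfies in distributions
\begin{equation}\label{visc}
u_t+\nabla\cdot(u^{m-1}\vv[u])=\delta\Delta u .
\end{equation}
Nontrivial viscous solutions are classical and positive, and have constant mass (Lemma \ref{lem:visc}).

A \emph{vanishing viscosity solution of mass $M$} is a function $u\ge0$, continuous in $t>0$ with values in distributions, with two properties. First, $\int u(t)=M$ for a.e.\ $t$. Second, $u$ is the limit in $L^1_{loc}(\RN\times(0,\infty))$ of viscous solutions $u_j$ with $\delta_j\to0$, $T_j\to\infty$ and masses $M_j\to M$.

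For every finite nonnegative measure as initial datum, a mass-conserving weak solution of \eqref{M2} is constructed in \cite{STV19}. For data in $L^1\cap L^\infty$, the last step of that construction is the limit $\delta\to0$ in \eqref{visc}. Measure data are then reached by approximating the datum. By a diagonal argument, all these solutions belong to the class above.

\subsection{The velocity of a radial function}

Let $\CC$ be the cone of nonnegative, bounded, integrable, radially nonincreasing functions. We write $g\in\CC$ as $g(y)=f(|y|^N)$, where $f(\xi)=\mu((\xi,\infty))$ for a finite measure $\mu\ge0$. Define a symmetric kernel, homogeneous of degree $1-2\sigma/N$, by
\begin{equation}\label{K}
K(\xi,\zeta)=K(\zeta,\xi)=\kappa_0\,\xi\,\zeta^{-2\sigma/N}\,
{}_2F_1\Big(\tfrac N2+\sigma,\sigma;\tfrac N2+1;(\xi/\zeta)^{2/N}\Big),\qquad 0<\xi\le\zeta .
\end{equation}

\begin{lem}\label{lem:T}
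If $g\in\CC$, then $\vv[g]$ is a locally integrable radial field, and for a.e.\ $r=|y|$,
\[
Nr^{N-1}\,\vv[g](y)\cdot\frac yr=Tf(r^N),\qquad\text{where}\quad Tf(\xi):=\int K(\xi,\zeta)\dd\mu(\zeta).
\]
\end{lem}

\begin{proof}
Take first $g=\mathbf 1_{B_\rho}$. Then $\vv[g]$ is a potential of the measure $\nabla g$. It is locally integrable and smooth off $\partial B_\rho$, and its flux through large spheres tends to zero. Apply the divergence theorem inside $B_r$ if $r<\rho$, and outside $B_r$ if $r>\rho$. The flux through $\partial B_r$ is
\[
2\sigma c_0\int_{|x|<\min(r,\rho)}\int_{|y|>\max(r,\rho)}|x-y|^{-N-2\sigma}\dd y\dd x .
\]
The mean of the integrand over $|x|=r'<|y|$ is $|y|^{-N-2\sigma}{}_2F_1(\frac N2+\sigma,1+\sigma;\frac N2;r'^2/|y|^2)$. Termwise integration gives $|B_1|K(r^N,\rho^N)$, in agreement with the formulas of \cite{Dyda}. The general case follows by superposition, since the local $L^1$ norms are bounded uniformly in $\rho$.
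\end{proof}

The series in \eqref{K} has positive coefficients. Hence $K(\cdot,\zeta)$ is increasing on $(0,\zeta)$, decreasing on $(\zeta,\infty)$, and \emph{strictly convex on each of these intervals}. Also,
\begin{equation}\label{Klow}
K(\xi,\zeta)\ge\kappa_0\,\xi\,\zeta^{-2\sigma/N}\qquad\text{for }\xi\le\zeta .
\end{equation}

The behaviour near the diagonal follows from the classical expansions of ${}_2F_1$ at $1$ \cite[\S\S15.4, 15.8]{NIST}. For $0<d\le1$ put
\[
\omega(d)=d^{2s-1}\ \ (s<\tfrac12),\qquad \omega(d)=1+\log\tfrac1d\ \ (s=\tfrac12),\qquad \omega(d)=1\ \ (s>\tfrac12).
\]
For $r,\rho\in(0,1]$ we have
\begin{equation}\label{Kbounds}
K(r^N,1)\ge c\,r^N\omega(1-r),\qquad K(r^N,\rho^N)\le C\omega(|r-\rho|)\quad\text{if }r\ge\tfrac12 .
\end{equation}
Let $c_s=(2\Gamma(2s)\cos\pi s)^{-1}$ for $s\ne1/2$. As $r,\rho\to1$,
\begin{equation}\label{Kasym}
K(r^N,\rho^N)\sim N k_s(|r-\rho|),\qquad
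k_s(d)=\begin{cases}c_sd^{2s-1},&s<1/2,\\ \pi^{-1}\log(1/d),&s=1/2.\end{cases}
\end{equation}
If $s>1/2$, then $K$ is continuous, and $K(r^N,\rho^N)$ is $C^{2s-1}$ in $r\in[\frac12,1]$ uniformly in $\rho\le1$. Moreover,
\begin{equation}\label{Kcusp}
K(1,1)-K(r^N,1)\sim N|c_s|(1-r)^{2s-1}\qquad\text{as }r\uparrow1.
\end{equation}

Convexity gives a maximum principle for the mass function $\MM(\xi)=\int_0^\xi f$. It is the radial counterpart of the one-dimensional principle used in \cite{BKM,STV18}.

\begin{lem}\label{lem:mass}
For each $\xi>0$ there is a measure $\Pi_\xi\ge0$ on $[0,\infty)\setminus\{\xi\}$, with an atom at $0$, such that for all $g\in\CC$ and all $q\in[f(\xi),f(\xi-)]$,
\[
Tf(\xi)=\int\big[\MM(\xi)+q(z-\xi)-\MM(z)\big]\dd\Pi_\xi(z).
\]
\end{lem}

\begin{proof}
Take $\Pi_\xi=\partial_\zeta K(\xi,0+)\,\delta_0+\partial_\zeta^2K(\xi,z)\dd z$, and consider $f=\mathbf 1_{(0,\zeta)}$. The bracket equals $(\zeta-z)_+$ if $\zeta<\xi$, and $(z-\zeta)_+$ if $\zeta>\xi$. If $\zeta=\xi$, it is a convex combination of these two. In each case Taylor's formula gives the value $K(\xi,\zeta)$ for the integral. Now integrate against $\mu$ and use Tonelli's theorem.
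\end{proof}

\section{Model 2. Self-similar solutions for $m>2$}\label{sec:prof}

\subsection{Existence and uniqueness}

The function \eqref{ss} solves \eqref{M2} when $\nabla\cdot(\phi^{m-1}\vv[\phi]-\beta y\phi)=0$ in distributions. A nonzero solution $\phi\in\CC$ of this equation will be called a \emph{profile}. A locally integrable radial field with zero divergence in $\RN$ vanishes. So the profile equation is equivalent to
\begin{equation}\label{prof}
Tf(\xi)=N\beta\,\xi f(\xi)^{2-m}\qquad\text{a.e.\ in }\{f>0\}.
\end{equation}

\begin{teor}\label{thm:prof}
Let $N\ge1$, $0<s<1$ and $m>2$.

{\rm(i)} There is a unique $\Phi=\Phi_m\in\CC$ which is positive in $B_1$, vanishes outside $B_1$, and satisfies
\begin{equation}\label{Phi}
\vv[\Phi]=y\,\Phi^{2-m}\qquad\text{in }B_1 .
\end{equation}
It is strictly decreasing in $|y|$ and smooth for $0<|y|<1$. If $s\le1/2$, it is smooth in all of $B_1$.

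{\rm(ii)} For every $M>0$ there is exactly one profile of mass $M$. It is
\begin{equation}\label{phiR}
\phi_R(y)=(\beta R^{2\sigma})^{1/(m-1)}\,\Phi(y/R),
\end{equation}
where $R=R_M$ is determined by $M=\beta^{1/(m-1)}R^{N+b}\int\Phi$.
\end{teor}

\noindent{\sl Comments.} The right-hand side of \eqref{Phi} is singular where $\Phi$ vanishes, and it decreases with $\Phi$. We first solve a variational inequality in the cone of monotone functions. The convexity of $K$ then shows that the monotonicity constraint is never active.

\begin{proof}
(1) \emph{A regularized problem.} Fix $A$ with $\kappa_0A^{m-1}>N$. Let $\mathcal P$ be the weak-$*$ compact convex set of nonnegative measures on $[0,1]$ with mass $A$. Put $K(\xi,0)=0$, so that an atom at $0$ affects neither $f$ nor $Tf$. For $\ve>0$ and $\mu\in\mathcal P$ define
\[
G_\mu(\xi)=\int_0^\xi\big[Tf(z)-Nz\,(f(z)+\ve)^{2-m}\big]\dd z .
\]
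The function $\int_0^\xi K(z,\zeta)\dd z$ is continuous on $[0,1]^2$. Indeed, the singularity of $K$ is integrable, and $\int_0^1K(z,\zeta)\dd z\to0$ as $\zeta\to0$ by \eqref{K}, because $2\sigma/N<2$. Thus $\mu\mapsto G_\mu$ is continuous from $\mathcal P$ to $C[0,1]$.

Assign to $\mu$ the set of measures in $\mathcal P$ supported where $G_\mu$ is minimal. This map has closed graph and nonempty convex values, so it has a fixed point $\mu_\ve$ by the Kakutani--Fan--Glicksberg theorem \cite{Gl}. Denote the associated functions by $f_\ve$ and $G_\ve$.

Suppose that $\xi_0=\min\operatorname{supp}\mu_\ve>0$. By \eqref{Klow}, $G_\ve'\ge\xi(\kappa_0A-NA^{2-m})>0$ on $(0,\xi_0)$, which contradicts the minimality of $G_\ve(\xi_0)$. Hence $0\in\operatorname{supp}\mu_\ve$. It follows that $G_\ve\ge0$, with equality on $\operatorname{supp}\mu_\ve$.

(2) \emph{The limit $\ve\to0$.} From $G_\ve(1)\ge0$ we get $\int_0^1z(f_\ve+\ve)^{2-m}\dd z\le C$. By monotonicity, $(f_\ve(\xi)+\ve)^{2-m}\le C/(1-\xi)$. Let $\mu$ be a weak-$*$ limit of $\mu_\ve$. Then $f>0$ on $(0,1)$, the function $Q=Tf-N\xi f^{2-m}$ is in $L^1(0,1)$, and $G_\ve\to G=\int_0^\xi Q$ locally uniformly in $[0,1)$. So $G\ge0$, and $G=0$ on $\operatorname{supp}\mu\cap[0,1)$.

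If $\mu(\{1\})>0$, then also $G(1)=0$. Indeed, the points $\xi_\ve=\sup\{\xi:f_\ve(\xi)\ge\mu(\{1\})/2\}$ lie in $\operatorname{supp}\mu_\ve$ and tend to $1$. Dominated convergence gives $0=G_\ve(\xi_\ve)\to G(1)$.

(3) \emph{There are no flat parts.} Suppose that $(\xi_1,\xi_2)$ is a component of $(0,1)\setminus\operatorname{supp}\mu$. If $\xi_2=1$, then $\mu(\{1\})>0$ because $f>0$. So $G(\xi_1)=G(\xi_2)=0$ in every case. On this interval $f$ is constant and $Q$ is strictly convex.

We claim that $Q(\xi_1+)\le0$. If $\xi_1=0$, then $Q(0+)=0$. If $\xi_1>0$, monotone and dominated convergence give $Tf(\xi_1+)=Tf(\xi_1)\in(0,\infty]$. Fatou's lemma and the monotonicity of $f$ then give $\liminf_{\xi\uparrow\xi_1}Q(\xi)\ge Q(\xi_1+)$. If this last number were positive, $G$ would be negative just to the left of $\xi_1$. The claim follows.

Consequently $Q(\xi)/(\xi-\xi_1)$ is strictly increasing on $(\xi_1,\xi_2)$. Since $Q$ has zero integral there, it is negative near $\xi_1$, and so is $G$. This is a contradiction. Hence $\operatorname{supp}\mu=[0,1]$ and $G\equiv0$. We have found a strictly decreasing solution of \eqref{Phi}, and by scaling every $\phi_R$ is a profile.

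(4) \emph{The equation holds at every point.} We show that for any profile, $f$ is continuous on $\{f>0\}$ and
\begin{equation}\label{ptw}
Tf(\xi)=N\beta\,\xi f(\xi-)^{2-m}\qquad\text{whenever }\xi>0,\ f(\xi-)>0 .
\end{equation}
If $s>1/2$, this follows from \eqref{prof}, since $Tf$ is continuous and $f$ is monotone.

If $s\le1/2$, Fatou's lemma gives ``$\le$'' in \eqref{ptw}. As $K(\xi,\xi)=\infty$, the measure $\mu$ has no atom at $\xi$, so $f$ is continuous there. By \eqref{Kasym}, the averages of $K(\cdot,\zeta)$ over small intervals centred at $\xi$ are at most $CK(\xi,\zeta)$, uniformly in $\zeta$. Averaging \eqref{prof} and using dominated convergence gives equality.

The smoothness of $\Phi$ now follows from Lemma \ref{lem:reg}.

(5) \emph{Uniqueness.} Let $f_1,f_2$ correspond to profiles of equal mass, and suppose that $\MM_1-\MM_2$ is positive somewhere. It then has a positive maximum at some $\xi\in(0,\infty)$. We have $q:=f_2(\xi)>0$, since otherwise $\MM_2(\xi)=\MM_2(\infty)\ge\MM_1(\xi)$. Thus $f_2$ is continuous at $\xi$, and maximality gives $f_1(\xi)\le q\le f_1(\xi-)$. Lemma \ref{lem:mass} yields $Tf_1(\xi)>Tf_2(\xi)$, strictly because of the atom at $0$. But \eqref{ptw} and $m>2$ yield $Tf_1(\xi)\le Tf_2(\xi)$. Hence $\MM_1\le\MM_2$, and by symmetry $f_1=f_2$. Uniqueness in (i) follows by scaling.
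\end{proof}

\subsection{Behaviour at the free boundary}

We identify a radial function with the corresponding function of $r=|y|$.

\begin{teor}\label{thm:edge}
There are constants $c,C>0$, uniform for $m$ in compact subsets of $(2,\infty)$, such that
\begin{equation}\label{two}
c\le\Phi_m(r)^{m-1}\,\omega(1-r)\le C\qquad\text{for }0\le r<1 .
\end{equation}
The map $m\mapsto\Phi_m$ is continuous into $L^1$. Moreover, the following holds as $d\downarrow0$.

{\rm(i)} If $s<1/2$ and $\gamma=(1-2s)/(m-1)$, then
\[
\phi_R(R-d)^{m-1}\sim\beta R\,\frac{\Gamma(\gamma+2s)\sin\pi(\gamma+2s)}{\Gamma(1+\gamma)\sin\pi(\gamma+s)}\;d^{1-2s}.
\]

{\rm(ii)} If $s=1/2$, then
\[
\phi_R(R-d)^{m-1}\sim\frac{m-2}{m-1}\,\frac{\pi\beta R}{\log(1/d)}.
\]

{\rm(iii)} If $s>1/2$, then $J=\phi_R(R-)>0$ and
\[
\phi_R(R-d)-J\sim\frac{|c_s|J^m}{(m-2)\beta R}\;d^{2s-1}.
\]
\end{teor}

\begin{proof}
By \eqref{phiR} it is enough to treat $\Phi$, replacing $\beta$ and $R$ by $1$. Put $h(d)=\Phi(1-d)$. The measure $\mathrm dh$ on $[0,1]$ includes the possible atom $\Phi(1-)$ at $0$.

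(1) The upper bound in \eqref{two} follows from $N\xi f^{2-m}=Tf\ge K(\xi,1)f(\xi)$ and \eqref{Kbounds}. For the lower bound we may assume $d\le1/2$. Average the equation over distances in $(0,d)$, and use \eqref{Kbounds} and then the upper bound:
\[
h(d)^{2-m}\le C\int\omega(\max(d,\rho))\dd h(\rho)\le C\int_0^\infty\min\big(\omega(d),z^{1-m}\big)\dd z=C\,\omega(d)^{\frac{m-2}{m-1}} .
\]
This proves \eqref{two}. By Helly's theorem, any sequence $\Phi_{n}$ with $n\to m$ has a subsequence converging in $L^1$. By \eqref{two} the limit solves \eqref{Phi}, so it is $\Phi_m$.

(2) Let $s>1/2$. Divide $Tf(1)-Tf((1-d)^N)$ by $d^{2s-1}$ and apply dominated convergence. Only the atom at $\zeta=1$ contributes, so by \eqref{Kcusp} the limit is $N|c_s|J$. Together with \eqref{ptw} this gives (iii).

(3) If $s\le1/2$, then $h(d)^{2-m}\to\infty$, while the part of $\mathrm dh$ away from $0$ makes a bounded contribution to $Tf$. So \eqref{Kasym} gives
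\begin{equation}\label{edgeeq}
\int_0^1k_s(|d-\rho|)\dd h(\rho)\sim h(d)^{2-m}.
\end{equation}
Let $s=1/2$ and set
\[
P(d)=\int_0^1\log\frac1{\max(d,\rho)}\dd h(\rho)=\int_d^1\frac{h(\rho)}\rho\dd\rho .
\]
The left side of \eqref{edgeeq} is at least $P(d)/\pi$, and its average over $(0,d)$ is at most $P(d)/\pi+C$. Since $h$ is monotone, $P\sim\pi h^{2-m}$. In the variable $\ell=\log(1/d)$ this says that $\mathrm dP/\mathrm d\ell=h\sim(\pi/P)^{1/(m-2)}$. Integration gives (ii).

(4) Let $s<1/2$. Extend $h$ by $0$ to the left and by a constant to the right, and put $h_\lambda(x)=\lambda^{-\gamma}h(\lambda x)$. By \eqref{two} and Helly's theorem, along subsequences $\lambda\to0$ we have $h_\lambda\to H$ with $cx_+^\gamma\le H\le Cx_+^\gamma$. The tails $\int_X^\infty x^{2s-1}\dd h_\lambda\le CX^{\gamma+2s-1}$ are uniformly small, because $\gamma<1-2s$. So \eqref{edgeeq} passes to the limit in distributions, giving $c_s|x|^{2s-1}*H'=H^{2-m}$ on $(0,\infty)$. Since $c_s|x|^{2s-1}$ is the one-dimensional Riesz kernel, differentiation gives
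\begin{equation}\label{half}
(-\partial_x^2)^\sigma H=-(H^{2-m})'\qquad\text{on }(0,\infty).
\end{equation}
As in Lemma \ref{lem:reg}, $H$ is smooth there. The function $H_0=A_0x_+^\gamma$ solves the same equations if
\[
A_0^{1-m}=c_s\gamma\big[B(\gamma,2s)+B(2s,1-2s-\gamma)\big]=\frac{\Gamma(1+\gamma)\sin\pi(\gamma+s)}{\Gamma(\gamma+2s)\sin\pi(\gamma+2s)},
\]
where $B$ is the Beta function.

Let $\theta=\limsup_{d\to0}h(d)/H_0(d)$, and take the sequence $\lambda$ to realize this upper limit. Then $H\le\theta H_0$, with equality at $x=1$. At that point $H'=\theta H_0'$ and $(-\partial_x^2)^\sigma H\ge\theta(-\partial_x^2)^\sigma H_0$. By \eqref{half}, $\theta^{2-m}\ge\theta$, so $\theta\le1$. In the same way the lower limit is at least $1$. This proves (i).
\end{proof}

\subsection{An explicit solution}

\begin{prop}
Let $N=1$, $s=1/2$ and $m=3$. Then $\beta=1/3$, $R_M^3=9M^2/(4\pi)$, and for $|y|<1$,
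\[
\Phi_3(y)=\Big(P(y)+\sqrt{P(y)^2+y^2}\Big)^{1/2},\qquad P(y)=\frac1\pi\Big(2-y\log\frac{1+y}{1-y}\Big).
\]
\end{prop}

\begin{proof}
Here $\vv$ is the Hilbert transform, and we use the classical device of squaring the Cauchy transform. The function $\Xi(z)=\pi^{-1}\int\Phi_3(y)(z-y)^{-1}\dd y$ lies in the Hardy space $H^4$ of the upper half-plane, with boundary values $\vv[\Phi_3]-i\Phi_3$. So $\Xi^2\in H^2$, and by \eqref{Phi} its imaginary part on the real line is $-2y\mathbf 1_{(-1,1)}$. Therefore
\[
\Xi(z)^2=\frac2\pi\int_{-1}^1\frac{y}{z-y}\dd y,\qquad (\vv[\Phi_3]-i\Phi_3)^2=-2P-2iy\quad\text{on }(-1,1).
\]
Subtracting the real part from the modulus gives the formula. Letting $z\to\infty$ gives $(\int\Phi_3)^2=4\pi/3$, and hence $R_M$.
\end{proof}

\section{Ordering of the profiles}\label{sec:order}

Let $\Phi^R(y)=R^b\Phi(y/R)$. Taking the divergence in \eqref{Phi} and scaling, we get
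\begin{equation}\label{div}
\Lambda\Phi^R=\nabla\cdot\big(y\,(\Phi^R)^{2-m}\big)\qquad\text{in }B_R .
\end{equation}
In this section $g=\Phi^{2-m}$, which increases with $r$.

\begin{teor}\label{thm:nest}
If $|y_0|<R-1$, then $\Phi\le\Phi^R(\cdot+y_0)$. Consequently,
\begin{equation}\label{tan}
(1-r)\,|\Phi'(r)|\le\frac{2\sigma}{m-1}\,\Phi(r)\qquad\text{for }0<r<1 .
\end{equation}
\end{teor}

\begin{proof}
The case $y_0=0$ is clear. Otherwise write $y_0=\rho e$ with $|e|=1$ and $\rho>0$, and put $\psi=\Phi^R(\cdot+y_0)$. Extend $\Phi|_{B_1}$ continuously to $\overline B_1$, and suppose that $\theta=\max_{\overline B_1}\Phi/\psi>1$. On each sphere $|y|=r$ the function $\psi$ is least at $re$. So the maximum is attained at a point $re$ with $0\le r\le1$, and $\psi$ is smooth near that point.

By Theorem \ref{thm:edge}, at $r=1$ the function $\Phi$ either vanishes or has slope $-\infty$. Hence $r<1$. Since $\theta\psi-\Phi\ge0$ in $\RN$, at the contact point we have
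\begin{equation}\label{contact}
\Lambda\Phi\ge\theta\Lambda\psi .
\end{equation}
If $r>0$, then also $\nabla\Phi=\theta\nabla\psi$ there, and \eqref{div} gives
\[
\Lambda\Phi=Ng+rg'>0,\qquad \Lambda\psi=\theta^{m-2}\big(Ng+(r+\rho)g'\big).
\]
This contradicts \eqref{contact}.

If $r=0$, we read $\Lambda\Phi(0)$ as the integral in \eqref{ops}, whose integrand is nonnegative. By \eqref{Klow},
\[
\Lambda\Phi(0)=\kappa_0\int\zeta^{-2\sigma/N}\dd\mu\le\liminf_{\xi\to0}\frac{Tf(\xi)}{\xi}=Ng(0).
\]
But $\Lambda\psi(0)\ge N\psi(0)^{2-m}=\theta^{m-2}Ng(0)$, which again contradicts \eqref{contact}.

Letting $\rho\uparrow R-1$, we obtain $\Phi(r)\le R^b\Phi((r+R-1)/R)$. Differentiating at $R=1$ gives \eqref{tan}.
\end{proof}

We also need a lower bound on the slope. Put $Y_m(r)=r|\Phi_m'(r)|/\Phi_m(r)$.

\begin{lem}\label{lem:Y}
Uniformly for $m$ in compact subsets of $(2,\infty)$,
\begin{equation}\label{Y}
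1+Y_m(r)\ge c\,\Phi_m(r)^{m-1}(1-r)^{-2\sigma},\qquad\text{and}\qquad Y_m(r)\to\infty\ \text{ as }r\to1 .
\end{equation}
\end{lem}

\begin{proof}
The second assertion follows from the first and \eqref{two}. For the first we may assume $d=1-r\le1/4$.

The distribution $Z=\partial_R\Phi^R|_{R=1}=b\Phi-y\cdot\nabla\Phi$ is a finite nonnegative measure. In $0<|y|<1$ it equals $q\Phi$ with $q=b+Y_m$, and differentiating \eqref{div} in $R$ gives
\[
\Lambda Z=-(m-2)\nabla\cdot(y\,g\,q).
\]
Take a radial cutoff $0\le\chi\le1$ supported in $d/2\le1-|y|\le3d/2$, with $\chi(r)=1$ and $|D^l\chi|\le Cd^{-l}$ for $l=1,2$. By \eqref{tan}, on its support $\Phi$ and $g$ are comparable to $\Phi(r)$ and $g(r)$, and $|\nabla\Phi|\le C\Phi/d$, $|\nabla g|\le Cg/d$.

Let $\theta\le q(r)$ be the largest number with $\theta\chi\le q$, and let $y_1$ be a contact point. There $\nabla q=\theta\nabla\chi$, so
\begin{equation}\label{Y1}
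\Lambda Z(y_1)\ge-C\theta g(r)/d .
\end{equation}
The measure $Z-\theta\chi\Phi$ is nonnegative, and its density vanishes at $y_1$. On the shell $1-d/2\le|y|\le1$ it dominates $\frac12|\nabla\Phi|$, and the radial variation of $\Phi$ across this shell is $\Phi(1-d/2)\ge c\Phi(r)$. Keeping only this shell in \eqref{ops}, we obtain
\begin{equation}\label{Y2}
\Lambda(Z-\theta\chi\Phi)(y_1)\le-c\,\Phi(r)\,d^{-1-2\sigma}.
\end{equation}
Finally,
\[
\Lambda(\chi\Phi)(y_1)=\chi\Lambda\Phi(y_1)+2\sigma c_0\int\frac{(\chi(y_1)-\chi(y))\Phi(y)}{|y-y_1|^{N+2\sigma}}\dd y\le C\frac{g(r)}d+C\frac{\Phi(r)}{d^{2\sigma}} .
\]
For $|y-y_1|<d/4$ we have used Taylor's formula. For the other $y$ we have used $\Phi(y)\le\Phi(y_1)(1+2|y-y_1|/d)^b$, which follows from \eqref{tan}, together with $b<2\sigma$. By \eqref{two}, $\Phi(r)d^{-2\sigma}\le Cg(r)/d$. Combining this with \eqref{Y1} and \eqref{Y2} gives $\Phi(r)d^{-1-2\sigma}\le Cq(r)g(r)/d$, which is \eqref{Y}.
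\end{proof}

\section{Asymptotic behaviour for Model 2}\label{sec:asym}

\begin{teor}\label{thm:asym}
Let $N\ge1$, $0<s<1$ and $m>2$. Let $u$ be a vanishing viscosity solution of \eqref{M2} of mass $M>0$, and let $U_M$ be the Barenblatt solution with profile $\phi_{R_M}$. Then for $1\le p<\infty$,
\[
\lim_{t\to\infty}t^{N\beta(1-1/p)}\,\|u(t)-U_M(t)\|_{L^p(\RN)}=0 .
\]
If $u(t)$ has compact support for every $t>0$, then also
\[
\lim_{t\to\infty}t^{-\beta}\max\{|x|:x\in\operatorname{supp}u(t)\}=R_M .
\]
\end{teor}

\noindent{\sl Comments.} Comparison with special upper barriers was introduced for $m=2$ by Caffarelli and V\'azquez \cite{CV1} to prove finite propagation. Here the barriers must be arbitrarily close to the profile. We shrink them as long as their mass exceeds $M$, in the spirit of the optimal bounds of Friedman and Kamin \cite{FK} for the classical porous medium equation. Since the profile may jump and $u$ may have tails, we compare in $L^1$, by an inequality of Kato type.

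\medskip

We use the variables $\tau=\log t$ and $w(x,\tau)=t^{N\beta}u(t^\beta x,t)$. A viscous solution then satisfies
\begin{equation}\label{resc}
w_\tau+\nabla\cdot\big(w^{m-1}\vv[w]-\beta xw\big)=\hat\delta\,\Delta w,\qquad\hat\delta=\delta e^{(1-2\beta)\tau}.
\end{equation}
By Lemma \ref{lem:visc}, $0<w_j\le L$ with $L$ independent of $j$ and $\tau$. Since the masses converge, we may pass to a subsequence such that $w_j(\tau)\to w(\tau)$ in $L^1(\RN)$ for a.e.\ $\tau$. We call these times \emph{good}.

\subsection{An inequality for the excess over a barrier}

Let $W=A(\tau)\Psi(x/R(\tau))$ with $A,R$ smooth and positive. Here $\Psi$ is either $\Phi_n$ for some $n>2$, or $(1-|x|^2)_+^3$. Let $B=B_R$, with outer normal $\nn$, and let $J$ be the inner trace of $W$ on $\partial B$. Note that $J>0$ only if $s>1/2$. Put $a=W^{m-1}$ and
\[
S=\beta\nabla\cdot(xW)-\nabla\cdot(a\vv[W])-W_\tau\quad\text{in }B,\qquad
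k(x,y)=c_0\,\frac{2\sigma a(x)+\nabla a(x)\cdot(y-x)}{|x-y|^{N+2\sigma}} .
\]
When $k$ is integrated over $x\in\RN$, we regard $\nabla a$ as a measure, including its singular part $-J^{m-1}\nn\dd S$ on $\partial B$. The corresponding part of $k$ is nonnegative for $y\in B$. Set $\kappa(y)=\int_{\RN}k_-(x,y)\dd x$.

Write $d(x)=|R-|x||$. For both choices of $\Psi$ we have $|\nabla a|\le Ca/d$ in $B$. Therefore
\begin{equation}\label{neg}
k(x,y)<0\ \Longrightarrow\ |y|-|x|\ge c\,d(x)\ \Longrightarrow\ |x-y|\ge c'\big(d(x)+d(y)\big).
\end{equation}
Since $k_-\le c_0|\nabla a(x)||x-y|^{1-N-2\sigma}$, integration over the spheres $|x|=r$ gives
\begin{equation}\label{kappa}
\kappa(y)\le C\int_{[0,R]}\big(d(y)+R-r\big)^{-2\sigma}\,|\mathrm da(r)| .
\end{equation}

\begin{lem}\label{lem:kato}
Let $w>0$ be a rescaled viscous solution. Put $D=w-W$, $F=\{w<W\}$ and $E=B\setminus F$. Assume that $\iint k_-(x,y)W(y)\dd x\dd y<\infty$. If $J>0$, assume also that
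\begin{equation}\label{RH}
J^{m-2}\,\vv[W]\cdot\nn\le\beta R+R'\qquad\text{on }\partial B .
\end{equation}
Then for a.e.\ $\tau$,
\[
\frac{\mathrm d}{\mathrm d\tau}\int D_+\le\int_E\Big(S(x)-\int k(x,y)D_-(y)\dd y\Big)\dd x+\int\kappa D_+-\hat\delta\int_F\Delta w .
\]
\end{lem}

\begin{proof}
(1) Let $\underline w=\min(w,W)\in W^{1,1}(B)$. We have $\int D_+=\int w-\int_B\underline w$, and $\int w$ is constant. Hence
\[
\frac{\mathrm d}{\mathrm d\tau}\int D_+=-\int_Fw_\tau-\int_EW_\tau-R'\int_{\partial B}\underline w .
\]
Insert \eqref{resc}, and apply the divergence theorem in $B$ to $\underline w^{m-1}\vv[w]-\beta x\underline w$. Writing $\vv[w]=\vv[W]+\vv[D]$, the right-hand side becomes
\[
\int_ES+\int_{\partial B}\underline w\,\big(\underline w^{m-2}\vv[W]\cdot\nn-\beta R-R'\big)+X-\hat\delta\int_F\Delta w,
\]
where
\[
X=-\int_E\nabla\cdot(a\vv[D])+\int_{\partial B}\underline w^{m-1}\vv[D]\cdot\nn .
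\]
The boundary terms are absent if $J=0$. If $J>0$, the one containing $\vv[W]$ is nonpositive by \eqref{RH}, because $\underline w\le J$ and $\vv[W]\cdot\nn\ge0$.

The field $a\vv[D]$ belongs to $W^{1,1}(B)$, and has zero trace if $J=0$. For $\Psi=\Phi_n$ this is because $a\vv[W]$ is a multiple of $x\,\Phi_n(x/R)^{m+1-n}$; we shall only use $n<m$, and we assume this. A second use of the divergence theorem gives
\[
X=\int_{\RN}\varphi\,\big(\vv[D]\cdot\nabla a+a\Lambda D\big).
\]
Here $\varphi=\mathbf 1_F$, except that $\varphi=1-(\underline w/J)^{m-1}\in[0,1]$ on $\partial B$ when $J>0$.

(2) Define $X_\ve$ by restricting the integrals \eqref{ops} to $|x-y|>\ve$. Then $X_\ve\to X$. Indeed, if $J=0$, then $\overline F$ is a compact subset of $B$ because $w>0$, and $D$ is $C^2$ near it. If $J>0$, then $2\sigma<1$ and $D$ is bounded and locally $BV$. In that case the truncations of $\vv[D]$ converge uniformly, and those of $\Lambda D$ converge in $L^1_{loc}$.

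Let $\bar a_\ve(y)$ be the mean of $a$ over $\partial B_\ve(y)$. Since $k=-c_0\nabla_x\cdot\big(a(x)(x-y)|x-y|^{-N-2\sigma}\big)$, for a.e.\ $y$ we have
\[
\int_{|x-y|>\ve}k(x,y)\dd x=\kappa_0\ve^{-2\sigma}\bar a_\ve(y).
\]
On the other hand, \eqref{ops} gives $X_\ve=\kappa_0\ve^{-2\sigma}\int\varphi aD-\iint_{|x-y|>\ve}\varphi(x)D(y)k$. Since $\varphi D=-D_-$ a.e., it follows that
\[
X_\ve=\iint_{|x-y|>\ve}\big(\varphi(y)-\varphi(x)\big)D(y)\,k(x,y)\dd x\dd y+\kappa_0\ve^{-2\sigma}\int(\bar a_\ve-a)D_- .
\]
The last term is $O(\ve^{2-2\sigma})$ if $J=0$, since $a$ is smooth near $\overline F$. It is $O(\ve^{1-2\sigma})$ if $J>0$, since $a\in BV$. In both cases it tends to zero.

Finally, $(\varphi(y)-\varphi(x))D(y)=-(1-\varphi(x))D_-(y)-\varphi(x)D_+(y)$. The second term contributes at most $\int\kappa D_+$. In the first term, the part with $x\in\partial B$ is nonpositive, because $D_-$ vanishes outside $B$. The rest tends to $-\int_E\int kD_-$, by monotone convergence for $k_+$ and dominated convergence for $k_-$.
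\end{proof}

\subsection{The mass gathers in a fixed ball}

\begin{lem}\label{lem:tail}
There are $R_1,C>0$ such that, for all good times $\tau_0<\tau_1$, the limit solution satisfies
\[
\int_{|x|>R_1}w(\tau_1)\le C\int_{|x|>\frac12R_1e^{\beta(\tau_1-\tau_0)/2}}w(\tau_0).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:kato} to $w_j$ on $[\tau_0,\tau_1]$ with
\[
W=A\vartheta^3,\qquad\vartheta=(1-|x|^2/R^2)_+,\qquad A=(N+3)^3L,\qquad R=R_1e^{\beta(\tau_1-\tau)/2}.
\]
Then $S=\beta A\vartheta^2\big((N+3)\vartheta-3\big)-\nabla\cdot(a\vv[W])$. On $E$ we have $W\le L$, that is, $(N+3)\vartheta\le1$. So the first term of $S$ is at most $-2\beta A\vartheta^2$ there.

Since $m>2$, we have $a+R|\nabla a|\le C\vartheta^2$. Scaling, \eqref{neg} and \eqref{kappa} give
\[
|\nabla\cdot(a\vv[W])|\le\frac{C\vartheta^2}{R^{2\sigma}},\qquad
\int k_-W\dd y\le\frac{C\vartheta^2\,W(x)}{(R\vartheta)^{2\sigma}}\le\frac{C\vartheta^2}{R^{2\sigma}},\qquad
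\kappa\le\frac C{R^{2\sigma}},
\]
with $C$ independent of $R$. If $R_1$ is large, the integral over $E$ in Lemma \ref{lem:kato} is therefore nonpositive.

Also $\int_F\Delta(W-w_j)\le0$, because $F=\{W-w_j>0\}$ is bounded. So the viscous term is at most $\hat\delta_j\|\Delta W\|_1$, which tends to zero. Since $\int_{\tau_0}^{\tau_1}R^{-2\sigma}\dd\tau\le C$, Gronwall's lemma gives in the limit
\[
\int(w-W)_+(\tau_1)\le C\int(w-W)_+(\tau_0).
\]
To finish, note that $W=0$ for $|x|\ge R$ and $W\ge L$ for $|x|\le R/2$.
\end{proof}

\subsection{Shrinking barriers}

Fix $\alpha>0$, and let $R_0>R_M$ be given by $\int\phi_{R_0}=M+3\alpha$. For $0<\ve\le\frac12$ and $0<\eta\le\min(1,\frac{m-2}2)$, put $n=m-\eta$ and
\[
W_R(x)=\big((1-\ve)\beta R^{2\sigma}\big)^{1/(m-1)}\,\Phi_n(x/R).
\]
These functions increase with $R$. We lower the exponent from $m$ to $n$ in order to make $\kappa$ integrable across the free boundary.

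By \eqref{two}, we can fix $R_2>R_0$, independent of $\ve$ and $\eta$, such that $W_{R_2}\ge L$ in $B_{R_1}$. By Theorem \ref{thm:edge}, for small $\ve$ and $\eta$,
\begin{equation}\label{close}
\|W_{R_0}-\phi_{R_0}\|_1\le\alpha .
\end{equation}
The function $I_j(R,\tau)=\int(w_j(\tau)-W_R)_+$ is locally Lipschitz in $(R,\tau)$ and nonincreasing in $R$.

\begin{lem}\label{lem:shrink}
There are $\ve,\eta,\nu>0$ satisfying \eqref{close}, and a nonincreasing function $\hat\kappa$ on $(0,\infty)$ which is integrable near $0$, with the following property. If $M_j\le M+\alpha$, then for a.e.\ $(R,\tau)$ with $R_0<R<R_2$,
\begin{equation}\label{shrink}
\partial_\tau I_j-\nu R\,\partial_RI_j\le\int\hat\kappa\big(|R-|y||\big)(w_j-W_R)_+\dd y-\hat\delta_j\int_{\{w_j<W_R\}}\Delta w_j .
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:kato} along the curves $R'=-\nu R$. The constants $c,C$ may depend on $\alpha$ and $R_2$, but not on $\ve,\eta,\nu,j$. We abbreviate
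\[
\Phi=\Phi_n(x/R),\qquad Y=Y_n(|x|/R),\qquad\Theta=1-(1-\ve)\Phi^\eta .
\]

(1) \emph{The residual.} By \eqref{Phi}, $a\vv[W]=\beta(1-\Theta)xW$. We also have $x\cdot\nabla W=-YW$, $x\cdot\nabla\Theta=\eta(1-\Theta)Y$ and $W_\tau=-\nu(b+Y)W$. Therefore
\begin{equation}\label{S}
S/W\le\beta\Theta(N-Y)+C(\eta+\nu)(1+Y).
\end{equation}

(2) \emph{The gain from the difference of masses.} By \eqref{tan} for $\Phi_n$, we have $|\nabla a|\le2\sigma(1+\eta)a/d$. For $x,y\in B$ we have $(|y|-|x|)_+/d(x)\le|y|/R$. Hence
\begin{equation}\label{ksign}
k(x,y)\ge2\sigma c_0\,a(x)\,\frac{1-(1+\eta)|y|/R}{|x-y|^{N+2\sigma}}\qquad\text{for }x,y\in B.
\end{equation}
Together with \eqref{neg} and \eqref{Y}, this gives
\[
\int k_-(x,y)W(y)\dd y\le C\eta\,a(x)W(x)\,d(x)^{-2\sigma}\le C\eta(1+Y)W(x).
\]
The last function is integrable, as Lemma \ref{lem:kato} requires.

Next, $\int D_-\ge\int W-M_j\ge\alpha$ by \eqref{close}, and $D_-\le W\le C$. So there is $c_1>0$ such that $D_-$ has mass at least $\alpha/2$ in $|y|\le(1-2c_1)R$. If $\eta\le c_1$, then \eqref{ksign} gives $k(x,y)\ge c\,a(x)$ for these $y$. Combining this with \eqref{S}, we obtain
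\begin{equation}\label{total}
\frac1W\Big(S-\int kD_-\dd y\Big)\le\beta\Theta(N-Y)+C(\eta+\nu)(1+Y)-c\,\Phi^{m-2}.
\end{equation}

(3) \emph{Choice of the parameters.} By Lemma \ref{lem:Y} there is $r_*<1$, independent of $\eta$, such that $Y\ge2N+1$ for $|x|\ge r_*R$. For $|x|\le r_*R$ we have $c\le\Phi\le C$ and $Y\le C$, by \eqref{two} and \eqref{tan}. Given $\ve$, for small $\eta$ we have $\Theta\ge\ve/2$ in $B$, and $\Theta\le2\ve$ for $|x|\le r_*R$. So the right-hand side of \eqref{total} is at most
\[
C(\ve+\eta+\nu)-c\quad\text{if }|x|\le r_*R,\qquad
\big(C(\eta+\nu)-\beta\ve/4\big)(1+Y)\quad\text{if }|x|\ge r_*R .
\]
Choose first $\ve$ small, and then $\eta$ and $\nu$ much smaller. Both expressions are then negative. Condition \eqref{RH} reads $\nu\le\beta\Theta$, and it holds as well.

(4) \emph{The function $\hat\kappa$.} Put $h(\rho)=\Phi_n(1-\rho)$. By \eqref{kappa}, $\kappa(y)\le\hat\kappa(d(y))$, where
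\[
\hat\kappa(z)=C\int_{[0,1]}(z+\rho)^{-2\sigma}\dd(h^{m-1})(\rho).
\]
By Fubini's theorem and \eqref{two},
\[
\int_0^1\hat\kappa\le C\int\omega\dd(h^{m-1})\le C\int h^{1-n}\dd(h^{m-1})<\infty,
\]
because $n<m$. Lemma \ref{lem:kato} now gives \eqref{shrink} a.e.\ on each curve, and hence a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}

(1) \emph{A Lyapunov functional.} For $\lambda\ge1$ put
\[
\FF_j(\tau)=\int_{R_0}^{R_2}R^{\lambda-1}I_j(R,\tau)\dd R,\qquad \mathcal B_j=R_0^\lambda I_j(R_0,\tau)+\lambda\FF_j .
\]
Multiply \eqref{shrink} by $R^{\lambda-1}$ and integrate in $R$. The left-hand side becomes
\[
\FF_j'+\nu\mathcal B_j-\nu R_2^\lambda I_j(R_2,\tau).
\]
Since $(w_j-W_R)_+$ is nonincreasing in $R$, at each point $y$ we have
\[
R^\lambda(w_j-W_R)_+\le R_0^\lambda(w_j-W_{R_0})_++\lambda\int_{R_0}^{R_2}\rho^{\lambda-1}(w_j-W_\rho)_+\dd\rho .
\]
The right-hand side does not depend on $R$, and its integral in $y$ is $\mathcal B_j$.

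Fix $d_0>0$ with $2R_0^{-1}\int_0^{d_0}\hat\kappa\le\nu/2$. In the term containing $\hat\kappa$, the region $|R-|y||<d_0$ then contributes at most $\frac\nu2\mathcal B_j$. The remaining region contributes at most $\hat\kappa(d_0)\FF_j$. Thus
\begin{equation}\label{lyap}
\FF_j'\le-\gamma_\lambda\FF_j+\nu R_2^\lambda I_j(R_2,\tau)-\hat\delta_j\int\mathcal H(x,w_j)\Delta w_j,\qquad\gamma_\lambda=\frac{\nu\lambda}2-\hat\kappa(d_0),
\end{equation}
where $\mathcal H(x,z)=\int_{R_0}^{R_2}R^{\lambda-1}\mathbf 1_{\{z<W_R(x)\}}\dd R$.

(2) \emph{The viscous term.} Let $r<R$. The derivative in $l\ge0$ of $\log W_{R+2l}(r+l)$ has the sign of $2b+(1-2\rho)\Phi_n'(\rho)/\Phi_n(\rho)$, where $\rho=(r+l)/(R+2l)$. This is nonnegative by \eqref{tan}. Hence $W_R(x)\le W_{R+2|x-x'|}(x')$ for all $x,x'$.

It follows that $\mathcal H$ is Lipschitz in $x$, uniformly in $z>0$. It is also continuous and nonincreasing in $z$, and vanishes for $|x|\ge R_2$. Mollifying in $z$ and integrating by parts, we get
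\[
-\int\mathcal H(x,w_j)\Delta w_j\le C\int_{B_{R_2}}|\nabla w_j| .
\]
By the energy bound in Lemma \ref{lem:visc}, the last term of \eqref{lyap} contributes at most $O(\sqrt{\delta_j})$ on bounded time intervals.

Let $I$ and $\FF$ be the corresponding quantities for the limit $w$. By the choice of $R_2$, $I(R_2,\tau)\le\int_{|x|>R_1}w(\tau)$. Letting $j\to\infty$, for good times $\tau_0<\tau$ we obtain
\begin{equation}\label{final}
\FF(\tau)\le e^{-\gamma_\lambda(\tau-\tau_0)}\FF(\tau_0)+\nu R_2^\lambda\int_{\tau_0}^\tau e^{-\gamma_\lambda(\tau-\tau')}\int_{|x|>R_1}w(x,\tau')\dd x\dd\tau' .
\end{equation}

(3) \emph{Convergence.} Take $\lambda$ with $\gamma_\lambda>0$. By Lemma \ref{lem:tail} and \eqref{final}, $\FF(\tau)\to0$ along good times. By monotonicity, $I(R,\tau)\to0$ for each $R>R_0$. Since $R\mapsto W_R$ is continuous in $L^1$, the same holds for $R=R_0$. The functions $w(\tau)$ and $\phi_{R_M}$ have equal mass, and $\|\phi_{R_0}-\phi_{R_M}\|_1=3\alpha$. So by \eqref{close},
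\[
\|w(\tau)-\phi_{R_M}\|_1=2\int(w(\tau)-\phi_{R_M})_+\le2I(R_0,\tau)+8\alpha .
\]
As $\alpha$ is arbitrary, $w(\tau)\to\phi_{R_M}$ in $L^1$ along good times. Weak continuity in time and lower semicontinuity of the norm extend this to all times. The case $p>1$ follows by interpolation with the bound $w\le L$.

(4) \emph{The support.} Suppose that $u(t)$ has compact support. By Lemma \ref{lem:tail} there is a good time $\tau_0$ after which $w$ vanishes outside $B_{R_1}$. For $R_0<R<R_2$, inequality \eqref{final} gives
\[
(R^\lambda-R_0^\lambda)\,I(R,\tau)\le\lambda\FF(\tau)\le MR_2^\lambda\,e^{-\gamma_\lambda(\tau-\tau_0)}.
\]
Let $\lambda\to\infty$, and then $R\downarrow R_0$. We find that $w(\tau)\le W_{R_0}$ whenever $\tau>\tau_0+\frac2\nu\log(R_2/R_0)$. Since $R_0\to R_M$ as $\alpha\to0$, this gives the upper bound on the support. The lower bound follows from the convergence in $L^1$. \qed

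\section{The general model}\label{sec:MG}

In \cite{STV15}, the profile equation of \eqref{MG} with $m_1>2$ is reduced by a power substitution to that of \eqref{M2} with $m>2$. Theorem \ref{thm:prof} supplies the solutions to which this reduction applies.

\begin{cor}
Let $m_1>2$ and $m_2>1$, and put
\[
m=2+\frac{m_1-2}{m_2-1},\qquad\beta_G=\frac1{N(m_1+m_2-3)+2\sigma}.
\]
For each $M>0$, equation \eqref{MG} has exactly one solution $t^{-N\beta_G}\psi(xt^{-\beta_G})$ of mass $M$ with $\psi^{m_2-1}\in\CC$. For a suitable $R$ it is given by
\[
\psi(y)^{m_2-1}=(\beta_GR^{2\sigma})^{1/(m-1)}\Phi_m(y/R).
\]
In particular $\psi$ has compact support, and near its edge $\psi(R-d)$ is comparable to $\omega(d)^{-1/(m_1+m_2-3)}$.
\end{cor}

\begin{proof}
For $g=\psi^{m_2-1}$ the profile equation reads $\vv[g]=\beta_G\,y\,g^{2-m}$ in $\{g>0\}$. So $(\beta/\beta_G)^{1/(m-1)}g$ is a profile of \eqref{M2}, and Theorems \ref{thm:prof} and \ref{thm:edge} apply. The mass of $\psi$ is a positive multiple of $R^{N+2\sigma/(m_1+m_2-3)}$, so it determines $R$.
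\end{proof}

\section{Appendix: Regularity}

\begin{lem}\label{lem:reg}
Let $\Phi\in\CC$ solve \eqref{Phi} and be positive and continuous in $B_1$. Then $\Phi$ is smooth in $B_1$ if $s\le1/2$, and in $B_1\setminus\{0\}$ if $s>1/2$.
\end{lem}

\begin{proof}
For $s\ne1/2$ we iterate in local H\"older--Zygmund spaces. If $s<1/2$, interior regularity for $\Lambda\Phi=\nabla\cdot(y\Phi^{2-m})$ gains $2\sigma-1>0$ derivatives at each step. If $s>1/2$, the identity $\Phi^{2-m}=y\cdot\vv[\Phi]/|y|^2$ gains $2s-1>0$ derivatives at each step.

If $s=1/2$, then $\vv$ is the vector Riesz transform. For a constant real vector $\mathbf b$, the symbol of $\vv-\mathbf b$ has modulus at least $1$. So Mikhlin's theorem gives
\[
\|\psi\|_p\le C\|\vv[\psi]-\mathbf b\psi\|_p,\qquad 1<p<\infty .
\]
Suppose that $\Phi\in W^{l,p}_{loc}(B_1)$ for all finite $p$, as is true for $l=0$. Fix $y_0\in B_1$ and cut $\Phi$ off away from $y_0$. This changes \eqref{Phi} near $y_0$ by a smooth term.

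Let $\psi_h$ be a difference quotient of a derivative of $\Phi$ of order $l$. Near $y_0$, the function $\vv[\psi_h]-\mathbf b_h\psi_h$ is bounded in $L^p$ for a suitable coefficient $\mathbf b_h$. By the continuity of $\Phi$, this coefficient is uniformly close to $\mathbf b=(2-m)y_0\Phi(y_0)^{1-m}$ on a small ball, for small $h$. Apply the displayed inequality to $\chi\psi_h$, where $\chi$ is a cutoff supported in that ball. The commutator of $\vv$ and $\chi$ has order $-1$, so its contribution is bounded. The term $(\mathbf b_h-\mathbf b)\chi\psi_h$ is absorbed on the left. Hence $\Phi\in W^{l+1,p}_{loc}(B_1)$.
\end{proof}

\begin{lem}\label{lem:visc}
Let $u\not\equiv0$ be a viscous solution. For $t>0$ it is positive and classical, with spatial $C^2$ norm bounded locally in time. Its mass $M$ is constant, and
\[
u(x,t)\le C(N,s,m)\,M^{2\sigma\beta}t^{-N\beta},\qquad 2\delta\int_{t_0}^T\!\!\int|\nabla u|^2\le\int u(t_0)^2 .
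\]
\end{lem}

\begin{proof}
Split $\vv=\vv_0+\vv_1$ with a smooth radial cutoff, so that the kernel of $\vv_1$ is supported in $B_1$. Then $\vv_0[u]$ and all its derivatives are bounded in terms of $\|u\|_1$. Fix $(1-2s)_+<\theta<1$. Since the kernel is odd, Minkowski's inequality gives
\[
\|\vv_1[g]\|_{q/\theta}\le C\|g\|_\infty^{1-\theta}\|\nabla g\|_q^\theta,\qquad\|\vv_1[g]\|_\infty\le C\|g\|_{C^\theta}.
\]
The flux $u^{m-1}\vv[u]$ therefore lies in $L^q+L^\infty$ of space-time, with $q=2/\theta$.

By Duhamel's formula and maximal regularity, at later times $u=u_1+u_2$. Here $\nabla u_1\in L^q$, and $u_2$ is bounded in $C^{\theta'}_x$ for every $\theta'<1$. In particular $u_1$ is bounded, so $q$ improves to $q/\theta$. After finitely many steps $u$ is bounded in $C_x^{\theta'}$ for some $\theta'>\theta$, and the flux is H\"older continuous. Since $z\mapsto z^{m-1}$ has a H\"older continuous derivative, iterated Schauder estimates give the stated regularity.

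The flux is now integrable, so mass is conserved. We can write \eqref{visc} as
\[
u_t=\delta\Delta u-(m-1)u^{m-2}\vv[u]\cdot\nabla u-(u^{m-2}\Lambda u)\,u .
\]
The coefficients are bounded, so the strong maximum principle gives $u>0$. Multiplying by $u$ gives the energy bound, because $\int u^m\Lambda u\ge0$.

For the supremum bound we use a nonlinear maximum principle as in \cite{CoV}. The function $u(t)$ is Lipschitz and integrable, so it attains its maximum $\bar u(t)$. At a maximum point, for every $\rho>0$,
\[
\Lambda u\ge\kappa_0\bar u\,\rho^{-2\sigma}-2\sigma c_0M\rho^{-N-2\sigma}.
\]
Optimizing in $\rho$ gives $\bar u'\le-cM^{-2\sigma/N}\bar u^{m+2\sigma/N}$ a.e. Integration completes the proof.
\end{proof}

\section*{Comments and open problems}

\noindent$\bullet$ Theorem \ref{thm:asym} does not cover $1<m<2$. In that range the profiles are positive everywhere, and the kernel $k$ changes sign on their support.

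\noindent$\bullet$ Theorem \ref{thm:prof} gives uniqueness among bounded, radially nonincreasing profiles. By Theorem \ref{thm:asym}, any vanishing viscosity solution of the form \eqref{ss} also equals some $U_M$, with no symmetry assumed. We make no claim about other weak solutions, or about uniqueness for the Cauchy problem.

\noindent$\bullet$ Our proof gives no rate of convergence. It would also be interesting to know whether the convergence is uniform when $s\le1/2$.

\noindent$\bullet$ The large-time behaviour for \eqref{MG} with $m_2\ne2$ is not treated here.

\end{document}
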